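\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbf{BF}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfC}{\boldsymbol{C}}
\newcommand{\bfX}{\boldsymbol{X}}
\newcommand{\bfZ}{\boldsymbol{Z}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar s}
\newcommand{\ldown}{l^2_{\downarrow}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
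\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\title{A short proof of the critical scaling limit\\ for the Bohman-Frieze process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bohman-Frieze process two random edges are offered at each step. The first is kept if it joins two isolated vertices, and the second is kept otherwise. Bhamidi, Budhiraja and Wang proved that in the critical window the rescaled component sizes converge, as an $l^2$-valued process, to the standard multiplicative coalescent. Their argument rests on a bound for the largest subcritical component, obtained from branching processes with a general type space and perturbation estimates for integral operators.

We give a short proof of the full theorem which needs no such bound. A random integrating factor turns the equation for the susceptibility into a linear system with no singularity at the critical time. Elementary martingale estimates then control the process up to the edge of the critical window, and one comparison with the multiplicative coalescent carries it through the window.
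\end{abstract}

\noindent{\bf Key words:} Bohman-Frieze process, critical random graphs, multiplicative coalescent, susceptibility, martingales.

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 60F17.

\section{Introduction}

Random graph processes with a limited amount of choice are a natural test of how far the Erd\H{o}s-R\'enyi picture of the phase transition extends. In the Erd\H{o}s-R\'enyi process on $n$ vertices, the giant component forms while the number of edges is $n/2+O(n^{2/3})$. Aldous \cite{aldous} showed that during this period the component sizes, divided by $n^{2/3}$, are described by the standard multiplicative coalescent.

The basic example of a process with choice goes back to Bohman and Frieze \cite{bf}, who were answering a question of Achlioptas. In the Bohman-Frieze (BF) process one starts from $n$ isolated vertices and repeatedly draws two independent uniform edges $e_1,e_2$. If both ends of $e_1$ are isolated then $e_1$ is added, and if not then $e_2$ is added. Spencer and Wormald \cite{sw} located the phase transition at $t_cn/2$ edges, where $t_c\approx1.176$. Bhamidi, Budhiraja and Wang \cite{bbw} then proved that the critical window has the same scaling limit as in the Erd\H{o}s-R\'enyi case.

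The aim of this paper is to prove their theorem by a much shorter route. As in \cite{bbw}, the main task is to estimate the sums of squares and cubes of the component sizes shortly before $t_c$. The errors in these estimates involve higher moments, which \cite{bbw} controls through the size of the largest component. We control them directly from their own evolution equations. Apart from basic martingale theory, the proof uses only Aldous's results on the multiplicative coalescent and his tightness criterion. These are stated as Theorems \ref{thm:mc} and \ref{thm:tight}, and both are also used in \cite{bbw}.

{\bf Organization of the paper:} Section \ref{sec:model} defines the model and states the theorem. Section \ref{sec:disc} discusses earlier work, and Section \ref{sec:idea} outlines the argument. The proof occupies Sections \ref{sec:prelim}--\ref{sec:main}.

\section{The Bohman-Frieze process}\label{sec:model}

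We use the continuous time model of \cite{bbw}. Let $\EE$ be the edge set of the complete graph on $\{1,\dots,n\}$, and let $\PP_{(e_1,e_2)}$, $(e_1,e_2)\in\EE^2$, be independent Poisson processes of rate $2/n^3$. The graph $\BF(0)$ has no edges. At a point $t$ of $\PP_{(e_1,e_2)}$ we add $e_1$ if both of its ends are singletons (isolated vertices) in $\BF(t-)$, and we add $e_2$ otherwise. Write $C_1(t)\ge C_2(t)\ge\cdots$ for the component sizes of $\BF(t)$, followed by zeros, and set $C_i(t)=0$ for $t<0$. With $N(t)$ the number of singletons, put
\[
\bar x(t)=\frac{N(t)}n,\qquad \bs_k(t)=\frac1n\sum_iC_i(t)^k .
\]
The deterministic counterparts of $\bar x,\bs_2,\bs_3$ (see \cite{sw,js}) solve
\begin{equation}\label{eq:ode}
x'=-a-bx,\qquad s_2'=a+bs_2^2,\qquad s_3'=3a+3bs_2s_3,
\end{equation}
where $a=x^2$, $b=1-x^2$ and $x(0)=s_2(0)=s_3(0)=1$. The function $x$ is smooth, positive and strictly decreasing on $[0,\infty)$. Hence $b$ is positive and increasing on $(0,\infty)$, and $s_2$ blows up at a finite time. This time is the critical point $t_c$ of \cite{sw}. Set
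\begin{equation}\label{eq:const}
\alpha=\frac1{b(t_c)}\approx1.063,\qquad
\beta=\lim_{t\uparrow t_c}\frac{s_3(t)}{s_2(t)^3}\approx0.764 .
\end{equation}
These constants are due to Janson and Spencer \cite{js}. The existence of the limit is also shown in Lemma \ref{lem:ode}.

\subsection{Main result}

Let $\ldown$ be the set of nonincreasing, nonnegative, square summable sequences, with the metric given by the $l^2$ norm $\|\cdot\|$. The \emph{multiplicative coalescent} is the Markov process on $\ldown$ in which any two clusters, of masses $y$ and $z$, merge at rate $yz$. For a standard Brownian motion $W$, let $\Xi(\lambda)$ list in decreasing order the lengths of the excursions of $W(s)+\lambda s-s^2/2$ above its running minimum. The \emph{eternal standard multiplicative coalescent} $(\bfX(\lambda))_{\lambda\in\R}$, constructed in \cite{aldous}, is the multiplicative coalescent with $\bfX(\lambda)=_d\Xi(\lambda)$ for every $\lambda$. Its paths lie in the space $\DD((-\infty,\infty):\ldown)$ of right continuous functions with left limits (RCLL), which carries the Skorohod topology.

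\begin{Theorem}[Bhamidi, Budhiraja and Wang \cite{bbw}]\label{thm:main}
For $\lambda\in\R$ let
\[
\bar\bfC_n(\lambda)=\left(\frac{\beta^{1/3}}{n^{2/3}}\,
C_i\Big(t_c+\alpha\beta^{2/3}\frac{\lambda}{n^{1/3}}\Big):i\ge1\right).
\]
Then $\bar\bfC_n\convd\bfX$ in $\DD((-\infty,\infty):\ldown)$ as $n\to\infty$. Moreover, $\bar\bfC_n(\lambda)\convd\Xi(\lambda)$ in $\ldown$ for each $\lambda\in\R$.
\end{Theorem}

\section{Discussion}\label{sec:disc}

\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item {\bf The earlier proofs:} The central estimate of \cite{bbw} is $C_1(t)=O((t_c-t)^{-2}\log^4n)$ for $t<t_c-n^{-\gamma}$, where $\gamma<1/5$. It is reached through a graph process with immigration, an inhomogeneous random graph on a space of paths, and a multitype branching process. The same authors later treated all bounded-size rules, obtaining the finite dimensional limits of sizes and surpluses \cite{bbw-aug}. That proof again depends on a bound for $C_1$, established in \cite{bbw-sub}. None of these constructions is needed here.

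\item {\bf Results outside the window:} Sen \cite{sen} improved the bound on $C_1$ and extended it to the edge of the window. Riordan and Warnke \cite{rw} found, among much else, the asymptotics of $C_1$ and of every $\bs_k$ throughout the barely subcritical regime, for all bounded-size rules. Kang and Riordan \cite{kr} obtained the limiting fluctuations of $C_1$ for the BF process in part of that regime. We do not use these results.

\item {\bf Moment equations:} The closest predecessor of our subcritical argument is the work of Janson and Luczak \cite{jl} on the Erd\H{o}s-R\'enyi graph. In our time scale, they multiply the $k$-th moment by $(1-t)^k$ and bound the moments recursively. Their relative error has the same order as the one in Proposition \ref{prop:main}. To factor expectations of products they use correlation inequalities, which come from the independence of the edges. We replace $1-t$ by an adapted process and the correlation inequalities by a stopping time. For the BF process, the limiting moment equations up to order four, and convergence to them at fixed $t<t_c$, are in \cite{sw,js}. The substitution that linearizes a Riccati equation is classical.

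\item {\bf Crossing the window:} The plan of checking Aldous's conditions just before the window is taken from \cite{bbw}, which follows Aldous and Pittel \cite{ap}. So are the lower comparison process with a frozen edge rate and the use of squared norms to measure distances. The proof in \cite{bbw} also builds an upper comparison process and checks Aldous's conditions again for it. Because we can start as close to the window as we like, a single application of Gronwall's lemma replaces that step.
\end{enumerate}

\section{Proof idea}\label{sec:idea}

The following proposition contains all that we need about the subcritical phase.

\begin{Proposition}\label{prop:main}
Let $\eps=\eps(n)\in(0,t_c]$ satisfy $n\eps^3\to\infty$. Put $t_n=t_c-\eps$ and $\delta=(n\eps^3)^{-1/2}$. Then
\[
\frac{\bs_2(t_n)}{s_2(t_n)}=1+O_p(\delta),\qquad
\frac{\bs_3(t_n)}{s_3(t_n)}=1+O_p(\delta),\qquad
\bs_4(t_n)=O_p(\eps^{-5}).
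\]
\end{Proposition}

The obstacle to a direct comparison of $\bs_2$ with $s_2$ is that the equation $s_2'=a+bs_2^2$ magnifies errors without bound as $t\uparrow t_c$. But if $u=\exp(-\int_0^tbs_2)$ and $p=us_2$, then
\[
u'=-bp,\qquad p'=au .
\]
This system is linear with bounded coefficients, and $t_c$ is simply the first zero of $u$. We make the same substitution in the random process. The steps are as follows.
\begin{itemize}
\item Section \ref{sec:prelim} computes the drift of $\bs_k$. The only higher moment that appears in it has a negative sign, so upper bounds can be proved one moment at a time.
\item Section \ref{sec:sub} makes the substitution and proves Proposition \ref{prop:main}. Upper bounds on $\bs_4$ and $\bs_5$ are enough to control every error term.
\item Section \ref{sec:main} takes $\eps$ of order $n^{-1/3}\log\log n$. It finds a multiplicative coalescent inside the BF process and shows that the distance between the two tends to zero.
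\end{itemize}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Notation}

Limits are taken as $n\to\infty$, and $n$ is assumed large. We write $f\lesssim g$ if $f\le cg$ for an absolute constant $c$, and $\xi_n=O_p(r_n)$ if the sequence $\xi_n/r_n$ is tight. For $\bfz\in\ldown$ let $\sigma_k(\bfz)=\sum_iz_i^k$. Throughout,
\[
h(t)=t_c-t .
\]

Let $(\FF_t)$ be the filtration generated by the Poisson processes. A process $F$ has \emph{drift} $\LL F$ and \emph{variance rate} $\Gamma F$ if $M(t)=F(t)-F(0)-\int_0^t\LL F$ and $M(t)^2-\int_0^t\Gamma F$ are martingales. For a function of a finite Markov chain, $\LL F$ is the sum over transitions of rate times jump, and $\Gamma F$ is the sum of rate times squared jump. If $J$ is adapted and absolutely continuous with bounded derivative, then integration by parts gives
\begin{equation}\label{eq:product}
\LL(JF)=J\,\LL F+J'F,\qquad \Gamma(JF)=J^2\,\Gamma F .
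\end{equation}
For fixed $n$, all the martingales below are bounded on bounded time intervals, so optional stopping applies.

\subsection{Transition rates and moments}

Define
\[
A=\frac{(n-1)N(N-1)}{n^3},\qquad B=\frac{n(n-1)-N(N-1)}{n^2}.
\]
Edges enter the graph in two ways.
\begin{itemize}
\item[(i)] A first edge joins two singletons at total rate $\frac2{n^3}\binom N2\binom n2=nA/2$.
\item[(ii)] Each $e\in\EE$ is added as a second edge at rate $\frac2{n^3}\big(\binom n2-\binom N2\big)=B/n$. Such edges merge components $i\ne j$ at rate $BC_iC_j/n$.
\end{itemize}
Note that $A,B\ge0$ and $A+B\le1$, and that $A=\bar x^2+O(1/n)$ and $B=1-\bar x^2+O(1/n)$. The first lemma is the usual law of large numbers for a density dependent Markov chain.

\begin{Lemma}\label{lem:single}
Let $\eta=\sup_{t\le2t_c}\big(|A(t)-a(t)|+|B(t)-b(t)|\big)$. Then $\E\eta\lesssim n^{-1/2}$.
\end{Lemma}

\begin{proof}
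Let $f(y)=-y^2-(1-y^2)y$, so that $x'=f(x)$. By (i) and (ii),
\[
\LL\bar x=-A-(1-1/n)B\bar x=f(\bar x)+O(1/n).
\]
The jumps of $\bar x$ have size at most $2/n$ and total rate at most $n/2$, so $\Gamma\bar x\le2/n$. By Doob's inequality, the martingale part $M$ of $\bar x$ satisfies $\E\sup_{t\le2t_c}|M|\lesssim n^{-1/2}$. As $f$ is Lipschitz on $[0,1]$, Gronwall's lemma gives $\sup_{t\le2t_c}|\bar x-x|\lesssim1/n+\sup_{t\le2t_c}|M|$, and the claim follows.
\end{proof}

\begin{Lemma}\label{lem:moments}
At all times,
\begin{align*}
\LL\bs_2&=B\bs_2^2+A-B\bs_4/n, & \Gamma\bs_2&\le2\bs_3^2/n,\\
\LL\bs_3&=3B\bs_2\bs_3+3A-3B\bs_5/n, & \Gamma\bs_3&\le18\bs_3\bs_5/n,\\
\LL\bs_4&\le4B\bs_2\bs_4+7\bs_3^2, & \LL\bs_5&\le5B\bs_2\bs_5+15\bs_3\bs_4 .
\end{align*}
\end{Lemma}

\begin{proof}
Merging components $i$ and $j$ increases $n\bs_k$ by $(C_i+C_j)^k-C_i^k-C_j^k$. For the transitions (ii), we sum over all ordered pairs $(i,j)$, subtract the diagonal and divide by two. This gives
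\[
\LL\bs_k=(2^{k-1}-1)A+\frac B2\sum_{l=1}^{k-1}\binom kl\bs_{l+1}\bs_{k-l+1}
-(2^{k-1}-1)\frac{B\bs_{k+2}}n .
\]
The cases $k=2,3$ are the two identities. For $k=4,5$, drop the last term and use $A+B\le1$ and $\bs_3,\bs_4\ge1$. Similarly, using $(C_i+C_j)^2\le2C_i^2+2C_j^2$,
\begin{align*}
\Gamma\bs_2&=\frac{2A}n+\frac{2B}{n^3}\sum_{i\ne j}C_i^3C_j^3\le\frac2n(A+B\bs_3^2)\le\frac{2\bs_3^2}n,\\
\Gamma\bs_3&=\frac{18A}n+\frac{9B}{2n^3}\sum_{i\ne j}C_i^3C_j^3(C_i+C_j)^2
\le\frac{18}n(A+B\bs_3\bs_5)\le\frac{18\bs_3\bs_5}n .\qedhere
\end{align*}
\end{proof}

\subsection{The limiting equations}

Let $u,p,q$ be the smooth functions on $[0,\infty)$ determined by
\begin{equation}\label{eq:linear}
u'=-bp,\qquad p'=au,\qquad q'=3au^3,\qquad u(0)=p(0)=q(0)=1 .
\end{equation}

\begin{Lemma}\label{lem:ode}
On $[0,t_c)$ we have $s_2=p/u$ and $s_3=q/u^3$, and
\[
h\lesssim u\le1,\qquad 1\le p\lesssim1,\qquad 1\le q\lesssim1,\qquad s_2=\frac\alpha h\,(1+O(h)).
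\]
The limit in \eqref{eq:const} exists and equals $q(t_c)/p(t_c)^3>0$.
\end{Lemma}

\begin{proof}
Put $v(t)=\exp(-\int_0^tbs_2)$ for $t<t_c$. By \eqref{eq:ode}, the triple $(v,vs_2,v^3s_3)$ solves \eqref{eq:linear}, so it equals $(u,p,q)$. Thus $0<u\le1$ on $[0,t_c)$, and the bounds on $p$ and $q$ follow from \eqref{eq:linear}. Since $s_2$ blows up, $u(t_c)=\lim_{t\uparrow t_c}p/s_2=0$. Also $u'(t_c)=-p(t_c)/\alpha<0$. Taylor expansion at $t_c$, together with the positivity of $u$ before $t_c$, gives $h\lesssim u$ and the estimate for $s_2$. Finally, $s_3/s_2^3=q/p^3$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:sub}

\subsection{A random integrating factor}

Define
\[
U(t)=\exp\Big(-\int_0^tB\bs_2\Big),\qquad P=U\bs_2,\qquad Q_k=U^k\bs_k\quad(k=3,4,5).
\]
Then $U'=-BP$. In analogy with \eqref{eq:linear} we write
\begin{equation}\label{eq:random}
U(t)=1-\int_0^tBP,\quad P(t)=1+\int_0^tAU+R_2(t),\quad Q_3(t)=1+3\int_0^tAU^3+R_3(t),
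\end{equation}
where the last two equations define the remainders $R_2$ and $R_3$. By \eqref{eq:product}, the powers of $U$ cancel the first term of each drift in Lemma \ref{lem:moments}. We are left with
\begin{align}
\LL R_2&=-\frac{BQ_4}{nU^3}, & \Gamma R_2&\le\frac{2Q_3^2}{nU^4},\label{eq:R2}\\
\LL R_3&=-\frac{3BQ_5}{nU^2}, & \Gamma R_3&\le\frac{18Q_3Q_5}{nU^2},\label{eq:R3}\\
\LL Q_4&\le\frac{7Q_3^2}{U^2}, & \LL Q_5&\le\frac{15Q_3Q_4}{U^2}.\label{eq:Q}
\end{align}
Consider the stopping time
\[
\tau=t_n\wedge\inf\{t\ge0:\ U(t)\le u(t)/2\ \text{ or }\ Q_3(t)\ge q(t)+1\}.
\]
By Lemma \ref{lem:ode},
\begin{equation}\label{eq:before}
1/U(t)\lesssim1/h(t)\quad\text{and}\quad Q_3(t)\lesssim1\qquad\text{for }t<\tau .
\end{equation}

\begin{Lemma}\label{lem:remainder}
For $t\le t_n$ and $k=2,3$,
\[
\E Q_4(t\wedge\tau)\lesssim h(t)^{-1},\qquad
\E|R_k(t\wedge\tau)|\lesssim\big(nh(t)^3\big)^{-1/2}.
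\]
\end{Lemma}

\begin{proof}
Optional stopping, \eqref{eq:Q} and \eqref{eq:before} give in turn
\begin{align*}
\E Q_4(t\wedge\tau)&\lesssim1+\int_0^th(s)^{-2}\,ds\lesssim h(t)^{-1},\\
\E Q_5(t\wedge\tau)&\lesssim1+\int_0^th(s)^{-2}\,\E Q_4(s\wedge\tau)\,ds\lesssim h(t)^{-2}.
\end{align*}
Insert these bounds and \eqref{eq:before} into \eqref{eq:R2} and \eqref{eq:R3}. All four quantities there satisfy the same estimate: for $s\le t_n$ and $k=2,3$,
\[
\E\Big[\big(|\LL R_k(s)|+\Gamma R_k(s)\big)\mathbf 1_{\{s<\tau\}}\Big]\lesssim\frac1{nh(s)^4}.
\]
Splitting $R_k$ into its drift and martingale parts, we obtain
\[
\E|R_k(t\wedge\tau)|\le\E\int_0^{t\wedge\tau}|\LL R_k|+\Big(\E\int_0^{t\wedge\tau}\Gamma R_k\Big)^{1/2}
\lesssim\frac1{nh(t)^3}+\frac1{(nh(t)^3)^{1/2}} .
\]
The second term dominates because $nh(t)^3\ge n\eps^3\ge1$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:main}}

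Subtracting the integrated form of \eqref{eq:linear} from \eqref{eq:random} gives
\begin{align*}
U(t)-u(t)&=-\int_0^t\big[B(P-p)+(B-b)p\big],\\
P(t)-p(t)-R_2(t)&=\int_0^t\big[A(U-u)+(A-a)u\big].
\end{align*}
Let $D=|U-u|+|P-p-R_2|$ and $D^*=\sup_{t\le\tau}D(t)$. For $t\le\tau$ the two identities imply
\[
D(t)\lesssim\eta+\int_0^\tau|R_2|+\int_0^tD .
\]
Here $R_2$ enters only through its integral, which gains a factor $\eps$. Indeed, by Gronwall's lemma and Lemmas \ref{lem:single} and \ref{lem:remainder},
\begin{equation}\label{eq:D}
\E D^*\lesssim n^{-1/2}+\int_0^{t_n}\big(nh(s)^3\big)^{-1/2}ds\lesssim(n\eps)^{-1/2}=\eps\delta .
\end{equation}
At time $\tau$ we have $u\gtrsim\eps$, and therefore
\[
|U/u-1|\lesssim D^*/\eps,\qquad |P-p|\le D^*+|R_2|,\qquad |Q_3-q|\lesssim\eta+D^*+|R_3| .
\]
The last bound uses $|AU^3-au^3|\le|A-a|+3|U-u|$. Combining \eqref{eq:D} with Lemma \ref{lem:single}, and with Lemma \ref{lem:remainder} at $t=t_n$, we get
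\begin{equation}\label{eq:attau}
\E\Big[\Big|\frac{U(\tau)}{u(\tau)}-1\Big|+|P(\tau)-p(\tau)|+|Q_3(\tau)-q(\tau)|\Big]\lesssim\delta .
\end{equation}
If $\tau<t_n$ then, by right continuity, the quantity in square brackets is at least $1/2$. Hence $\prob(\tau<t_n)\lesssim\delta\to0$.

Since $p,q\ge1$, it now follows from \eqref{eq:attau} that $U/u$, $P/p$ and $Q_3/q$ are all $1+O_p(\delta)$ at time $t_n$. Likewise $Q_4(t_n)=O_p(1/\eps)$, by Lemma \ref{lem:remainder}. As $\bs_2=P/U$, $\bs_3=Q_3/U^3$ and $\bs_4=Q_4/U^4$, the proposition follows from Lemma \ref{lem:ode}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following two published results.

\begin{Theorem}[{Aldous \cite[Propositions 4 and 5]{aldous}}]\label{thm:mc}
Let $\bfX^{\bfz}(r)$ be the state at time $r$ of the multiplicative coalescent started from $\bfz\in\ldown$.
\begin{enumerate}
\item Suppose that each $\bfz^n\in\ldown$ has finitely many nonzero entries, that $r_n>0$, and that
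\[
\frac{\sigma_3(\bfz^n)}{\sigma_2(\bfz^n)^3}\to1,\qquad
r_n-\frac1{\sigma_2(\bfz^n)}\to\lambda\in\R,\qquad
\frac{z^n_1}{\sigma_2(\bfz^n)}\to0 .
\]
Then $\bfX^{\bfz^n}(r_n)\convd\Xi(\lambda)$ in $\ldown$.
\item For each $r\ge0$, the operator $T_rf(\bfz)=\E f(\bfX^{\bfz}(r))$ preserves the bounded continuous functions on $\ldown$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{Aldous \cite{aldous78}; see \cite[Theorems 16.10 and 16.11]{kallenberg}}]\label{thm:tight}
Let $Y_n,Y$ be RCLL processes on $[0,\infty)$ with values in a complete separable metric space $(S,d)$. Suppose that the finite dimensional distributions of $Y_n$ converge to those of $Y$. Suppose also that $d(Y_n(\tau_n),Y_n(\tau_n+r_n))\convp0$ whenever $\tau_n$ is a stopping time for $Y_n$, the $\tau_n$ are uniformly bounded, and $r_n\to0$ are positive constants. Then $Y_n\convd Y$ in $\DD([0,\infty):S)$.
\end{Theorem}

We also need a deterministic inequality from \cite{aldous}, whose short proof we include.

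\begin{Lemma}\label{lem:order}
Let $\bfH\subseteq\bfG$ be graphs on the same finite vertex set, with ordered component sizes $\bfy$ and $\bfz$ respectively. Then $\sigma_4(\bfy)\le\sigma_4(\bfz)$ and $\|\bfz-\bfy\|^2\le\|\bfz\|^2-\|\bfy\|^2$.
\end{Lemma}

\begin{proof}
Merging components increases $\sigma_4$. The $k$ largest components of $\bfH$ lie in at most $k$ components of $\bfG$, so $\sum_{i\le k}(z_i-y_i)\ge0$ for every $k$. Summation by parts then gives
\[
\|\bfz\|^2-\|\bfy\|^2-\|\bfz-\bfy\|^2=2\sum_iy_i(z_i-y_i)=2\sum_k(y_k-y_{k+1})\sum_{i\le k}(z_i-y_i)\ge0.\qedhere
\]
\end{proof}

\subsection{Coupling with the multiplicative coalescent}

From now on let
\[
\theta=\alpha\beta^{2/3}n^{-1/3},\qquad t(\lambda)=t_c+\theta\lambda,\qquad
\omega=\log\log n,\qquad \eps=\theta\omega .
\]
In Proposition \ref{prop:main} we then have $t_n=t(-\omega)$, and $\delta$ is a constant multiple of $\omega^{-3/2}$. Put
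\[
\rho(\lambda)=\alpha B(t(\lambda)),\qquad \rho_n=\rho(-\omega),\qquad
\zeta=\sup_{|\lambda|\le\omega}|\rho(\lambda)-1| .
\]
Note that $0\le\rho\le\alpha$. Since $b$ is smooth and $\alpha b(t_c)=1$, Lemma \ref{lem:single} gives
\begin{equation}\label{eq:zeta}
\E\zeta\lesssim n^{-1/2}+\eps\lesssim\eps .
\end{equation}

Let $\EE_0\subseteq\EE$ consist of the edges with at least one end that is not a singleton of $\BF(t_n)$. Define $\bfH(t)$ for $t\ge t_n$ as follows. Start from $\bfH(t_n)=\BF(t_n)$, and add $e_2$ at each later point of a process $\PP_{(e_1,e_2)}$ with $e_1\in\EE_0$. A vertex never becomes a singleton again, so the BF process also adds $e_2$ at each such point. Thus
\[
\bfH(t)\subseteq\BF(t)\qquad\text{for all }t\ge t_n .
\]
For $\lambda\ge-\omega$, let $\bar\bfC_n^-(\lambda)$ be the vector of ordered component sizes of $\bfH(t(\lambda))$, multiplied by $\beta^{1/3}n^{-2/3}$.

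Given $\FF_{t_n}$, the edges of $\EE$ arrive in $\bfH$ independently, each at the constant rate $B(t_n)/n$. On the time scale $\lambda$, two entries $y,z$ of $\bar\bfC_n^-$ therefore merge at rate
\[
\theta\cdot\frac{B(t_n)}n\cdot\beta^{-2/3}n^{4/3}yz=\rho_nyz .
\]
Hence, given $\FF_{t_n}$, the process $\bfZ_n=\sqrt{\rho_n}\,\bar\bfC_n^-$ is exactly a multiplicative coalescent.

\begin{Lemma}\label{lem:lower}
The finite dimensional distributions of $\bar\bfC_n^-$ converge to those of $\bfX$.
\end{Lemma}

\begin{proof}
By \eqref{eq:zeta} we have $\rho_n=1+O_p(\eps)$, so it suffices to prove the claim for $\bfZ_n$. Its initial state $\bfz=\bfZ_n(-\omega)$ satisfies $\sigma_k(\bfz)=\rho_n^{k/2}\beta^{k/3}n^{1-2k/3}\bs_k(t_n)$. As $\eps=o(\delta)$, Proposition \ref{prop:main} and Lemma \ref{lem:ode} yield
\[
\sigma_2(\bfz)=\frac{1+O_p(\omega^{-3/2})}{\omega},\qquad
\frac{\sigma_3(\bfz)}{\sigma_2(\bfz)^3}\convp1,\qquad
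\sigma_4(\bfz)=O_p(\omega^{-5}).
\]
For fixed $\lambda$ it follows that
\[
(\lambda+\omega)-\frac1{\sigma_2(\bfz)}=\lambda+O_p(\omega^{-1/2}),\qquad
\frac{z_1}{\sigma_2(\bfz)}\le\frac{\sigma_4(\bfz)^{1/4}}{\sigma_2(\bfz)}=O_p(\omega^{-1/4}).
\]
So the hypotheses of Theorem \ref{thm:mc}(a) hold in probability, with $r_n=\lambda+\omega$. Every subsequence has a further subsequence along which they hold almost surely. Conditioning on $\FF_{t_n}$ and using bounded convergence, we get $\bfZ_n(\lambda)\convd\bfX(\lambda)$.

Now take $\lambda_1<\dots<\lambda_m$ and bounded continuous $f_1,\dots,f_m$. By the Markov property,
\[
\E\prod_{j=1}^mf_j(\bfZ_n(\lambda_j))=\E F(\bfZ_n(\lambda_1)),\qquad
F=f_1\,T_{\lambda_2-\lambda_1}\big(f_2\cdots T_{\lambda_m-\lambda_{m-1}}f_m\big),
\]
and the same identity holds for $\bfX$. The function $F$ is bounded and continuous by Theorem \ref{thm:mc}(b), which proves the lemma.
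\end{proof}

We next compare $\bar\bfC_n$ with $\bar\bfC_n^-$. Let $V=\|\bar\bfC_n\|^2$ and $V_-=\|\bar\bfC_n^-\|^2$, both of which are nondecreasing in $\lambda$. In the rest of the paper, drifts are taken on the time scale $\lambda$. We have $V(\lambda)=\beta^{2/3}n^{-1/3}\bs_2(t(\lambda))$. So the formula for $\LL\bs_2$ in Lemma \ref{lem:moments}, and the same calculation for $\bfH$, give
\begin{equation}\label{eq:V}
\LL V=\frac{\theta^2A}\alpha+\rho\,\big(V^2-\sigma_4(\bar\bfC_n)\big),\qquad
\LL V_-=\rho_n\big(V_-^2-\sigma_4(\bar\bfC_n^-)\big).
\end{equation}
For $K>1$ define the stopping time $\nu=\inf\{\lambda\ge-\omega:V(\lambda)\ge K\}$.

\begin{Lemma}\label{lem:gap}
For each $\lambda\in\R$, $\|\bar\bfC_n(\lambda)-\bar\bfC_n^-(\lambda)\|\convp0$.
\end{Lemma}

\begin{proof}
Let $G=V-V_-$, so that $G(-\omega)=0$. By Lemma \ref{lem:order}, $G\ge\|\bar\bfC_n-\bar\bfC_n^-\|^2$, and it is enough to show that $G(\lambda)\convp0$. From \eqref{eq:V},
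\[
\LL G=\frac{\theta^2A}\alpha+(\rho-\rho_n)\big(V^2-\sigma_4(\bar\bfC_n)\big)+\rho_n(V+V_-)G
-\rho_n\big(\sigma_4(\bar\bfC_n)-\sigma_4(\bar\bfC_n^-)\big).
\]
The last bracket is nonnegative by Lemma \ref{lem:order}, and $0\le\sigma_4(\bar\bfC_n)\le V^2$. Hence, before time $\nu\wedge\omega$,
\[
\LL G\le\theta^2+2K^2\zeta+2\alpha KG .
\]
By optional stopping, the function $g(s)=\E G(s\wedge\nu)$ satisfies
\[
g(s)\le2\omega(\theta^2+2K^2\E\zeta)+2\alpha K\int_{-\omega}^sg\qquad\text{for }|s|\le\omega .
\]
For fixed $K$ and $\lambda$, Gronwall's lemma and \eqref{eq:zeta} now give
\[
g(\lambda)\lesssim K^2\omega\eps\,e^{4\alpha K\omega}\lesssim K^2\omega^2n^{-1/3}(\log n)^{4\alpha K}\to0 .
\]
It remains to remove the stopping. If $\nu\le\lambda$ then $K\le V(\nu)\le V_-(\lambda)+G(\lambda\wedge\nu)$. So for $\kappa\in(0,1)$, the events $G(\lambda\wedge\nu)\le\kappa$ and $V_-(\lambda)<K-1$ together force $\nu>\lambda$, and thus
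\[
\prob(G(\lambda)>\kappa)\le g(\lambda)/\kappa+\prob(V_-(\lambda)\ge K-1).
\]
The variables $V_-(\lambda)$ are tight by Lemma \ref{lem:lower}. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:lower} and \ref{lem:gap}, the finite dimensional distributions of $\bar\bfC_n$ converge to those of $\bfX$. In particular, for each $\lambda$ we have $\bar\bfC_n(\lambda)\convd\Xi(\lambda)$, and the variables $V(\lambda)$ are tight.

Let $\tau_n$ be stopping times with values in a fixed interval $[-L,L]$, and let $r_n\in(0,1]$ tend to zero. By \eqref{eq:V}, $\LL V\le\theta^2+\alpha K^2$ before time $\nu$. Therefore
\[
\E\big[V((\tau_n+r_n)\wedge\nu)-V(\tau_n\wedge\nu)\big]\le r_n(\theta^2+\alpha K^2).
\]
If $V(L+1)<K$ then $\nu>L+1$. Applying Lemma \ref{lem:order} to the BF graph at the two times, we find for every $\kappa>0$ that
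\[
\prob\big(\|\bar\bfC_n(\tau_n+r_n)-\bar\bfC_n(\tau_n)\|^2>\kappa\big)
\le\frac{r_n(\theta^2+\alpha K^2)}\kappa+\prob(V(L+1)\ge K).
\]
Letting $n\to\infty$ and then $K\to\infty$ shows that the left side tends to zero. By Theorem \ref{thm:tight}, $\bar\bfC_n\convd\bfX$ in $\DD([\lambda_0,\infty):\ldown)$ for every $\lambda_0\in\R$, and hence in $\DD((-\infty,\infty):\ldown)$.\qed

\end{document}
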